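# Causality, H-theorem and transport equations for the nonequilibrium statistical operator with a finite present

Claude

*Autonomous unpublished manuscript*

The nonequilibrium statistical operator with a present of finite duration depends on future states of the system. Its self-consistency equations are solved here for arbitrary distributions of the past lifetime and of the duration of the present. The past determines the evolution of every system if and only if the mean past lifetime is at least the mean duration of the present. Above this threshold we obtain an exact H-theorem and explicit transport equations. Below it, either the evolution is not unique or relaxation is forced on a time scale independent of the Hamiltonian. The results hold at any distance from equilibrium for classical systems described by cells, and to first order for arbitrary systems.

In [1] Ryazanov extended Zubarev's nonequilibrium statistical operator (NSO) [2] to include Prigogine's "continuous present" [3]. The logarithm of the quasi-equilibrium operator $\rho_q$ is averaged over the past lifetime $U=t-t_0$, as in [4], and over the duration $Y$ of the present:

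$$\ln\rho(t)=\int_{-\infty}^{\infty}k(u)\ln\rho_q(t-u,-u)\,du+\text{const}.\tag{1}$$

Here $k$ is the density of the lag $X=U-Y$. We write $\mathsf E$ for averages over lags. In [1] $\mathsf EY$ is identified with the Lyapunov time $\tau_L$, so that

$$\mu=\mathsf EX=\langle t-t_0\rangle-\tau_L .$$

That paper gives the source in the Liouville equation, evaluates (1) for exponential distributions, and anticipates large corrections to the transport equations of young systems.

Formula (1) does not yet define an evolution. The parameters of $\rho_q$ must be found from the self-consistency conditions, which require $\rho$ and $\rho_q$ to give the same averages of the relevant variables [2,5]. Since $X$ can be negative, these conditions involve the unknown future, and they are not treated in [1]. For one-sided weights, the effect of the source on macroscopic equations was studied in [6,7], and recent uses of self-consistency include [8,9]. Entropy growth is known for the Ehrenfests' chain, in which the state is periodically returned to quasi-equilibrium [10]. That argument extends to mixtures of states, but not to an average of logarithms. To my knowledge, neither solvability nor an H-theorem has been established for (1), even for Zubarev's weight with a finite lifetime.

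Two classical ideas are used below. One is the link between random walks and the scalar Wiener–Hopf equation with a probability kernel, due to Lindley and Spitzer [11]. The other is that monotone maps commuting with the addition of constants do not increase uniform distances [12].

Let $k$ be any probability density with $\mathsf E|X|<\infty$. Let $\omega$ be an equilibrium state and $V_u=e^{-iLu}$. We identify dynamical variables that differ by a constant, and write $\rho_B$ for the normalized state proportional to $\exp(\ln\omega+B)$. Let $\mathcal R$ be the span of finitely many relevant variables. Then $\rho_q(t)=\rho_{h(t)}$ with $h(t)\in\mathcal R$, and (1) is $\rho_{B(t)}$ with

$$B(t)=\int k(u)V_uh(t-u)\,du .$$

Denote by $\Psi(B)$ the element of $\mathcal R$ that gives the same relevant averages as $B$. A bounded measurable history $h(t)$, $t<0$, is prescribed, and we seek a bounded measurable solution of

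$$h(t)=\Psi(B(t))\equiv\mathcal F[h](t),\qquad t\ge0.\tag{2}$$

Two cases are treated together.

*Case I: classical systems, arbitrary amplitude.* The dynamics is any measurable flow $T_t$ preserving $\omega$, and $V_uB=B\circ T_{-u}$. The relevant variables are the indicators of finitely many cells $\Omega_a$ of positive measure that partition phase space. In nucleation, for example, $a$ may be the size of a cluster. If $\langle\cdot\rangle_a$ is the equilibrium average within a cell, then

$$\Psi(B)_a=\ln\langle e^{B}\rangle_a.\tag{3}$$

We put $\|B\|=\operatorname{ess\,sup}B-\operatorname{ess\,inf}B$, and let $|B|^2$ be the equilibrium variance.

*Case II: any classical or quantum system and any relevant variables, to first order in $h$.* Here $\|B\|=|B|$ is the norm of the Kubo–Mori scalar product, and $V_u$ is a strongly continuous unitary group. The map $\Psi$ is the orthogonal projection onto $\mathcal R$.

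In both cases $\Pi$ denotes the projection onto $\mathcal R$ that is orthogonal for $|\cdot|$. If $c\le B-B'\le c'$, the same bounds hold for the difference of the expressions (3). So in both cases $\Psi$ does not increase the distance $\|\cdot\|$, and

$$\|\mathcal F[h](t)-\mathcal F[h'](t)\|\le\mathsf E\|h(t-X)-h'(t-X)\|,\qquad \mathcal F[0]=0.\tag{4}$$

Let $S_n=X_1+\dots+X_n$ be a sum of independent lags. For $t\ge0$ put

$$N_t=\min\{n\ge1:S_n>t\},\qquad \psi(t)=\Pr(N_t<\infty),\qquad \ell=S_{N_0}.$$

We need the following standard facts [13].

- If $\mu\ge0$, then $N_t$ is almost surely finite.
- If $\mu>0$, then $\mathsf EN_t<\infty$, $\mathsf ES_{N_t}=\mu\mathsf EN_t$, and $\mathsf EN_t/t\to1/\mu$.
- If $\mu<0$, then $S_n\to-\infty$ almost surely, $\psi(0)<1$, and $\psi(t)\to0$.

Suppose a bounded function $d$ satisfies $d(t)\le\mathsf Ed(t-X)+\eta$ for $t\ge0$. Fix $0\le s\le t$. Since $t-S_n\ge0$ for $n<N_s$, the inequality can be iterated up to that step:

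$$d(t)\le\mathsf E\,d(t-S_{n\wedge N_s})+\eta\,\mathsf E(n\wedge N_s),\qquad n\wedge N=\min(n,N).\tag{5}$$

**Theorem 1.** *In cases I and II, let the history satisfy $\|h\|\le M$.*

*(a) For every $\mu$, equation (2) has a solution with $\|h(t)\|\le M\psi(t)$ for $t\ge0$.*

*(b) If $\mu\ge0$, it is the only bounded solution. Moreover, $h(t)$ and $\rho(t)$ are determined by the values of $h$ before $t$, through a rule independent of $t$. Two bounded solutions with arbitrary histories satisfy*

$$\|h(t)-h'(t)\|\le\mathsf E\|h(t-\ell)-h'(t-\ell)\|,\qquad t\ge0.\tag{6}$$

*(c) If $\mu<0$ and some nonzero $g\in\mathcal R$ is conserved, every history has a continuum of bounded solutions.*

*Proof.* Let every $h_n$ equal the history for $t<0$. For $t\ge0$ put $h_0=0$ and $h_{n+1}=\mathcal F[h_n]$. By (4), $\|h_1(t)\|\le M\Pr(X>t)=M\Pr(N_t=1)$. Since $\Pr(N_t=n+1)=\int_{-\infty}^tk(u)\Pr(N_{t-u}=n)\,du$, induction gives

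$$\|h_n(t)-h_{n-1}(t)\|\le M\Pr(N_t=n).$$

These bounds sum to $M\psi(t)$. Hence $h_n$ converges pointwise, and the limit solves (2) by (4) and dominated convergence.

For (b), apply (5) to $d=\|h-h'\|$ with $\eta=0$ and let $n\to\infty$. The choice $s=t$ gives uniqueness, and $s=0$ gives (6). A solution shifted by $t\ge0$ is again a solution, whose history is the past of the moment $t$. By uniqueness this past determines $h$ at $t$ and at all later times, and so it determines $B(t)$.

For (c), put $\chi=1-\psi$ for $t\ge0$ and $\chi=0$ for $t<0$. Then $\chi(t)=\mathsf E\chi(t-X)>0$ for $t\ge0$. Also $\Psi(B+g')=\Psi(B)+g'$ for $g'\in\mathcal R$. So if $h$ is a solution, $h+c\chi g$ is a solution for every real $c$. ∎

Thus for $\mu\ge0$ the advanced part of (1) can be eliminated exactly, and $\ell>0$ plays the role of an effective, purely retarded lag.

We turn to irreversibility. Write $D(\rho\|\sigma)=\operatorname{Tr}\rho(\ln\rho-\ln\sigma)$. In case I the appropriate functional is the relative entropy with its arguments in the reverse of the usual order:

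$$W(B)=D(\omega\|\rho_B)=\ln\langle e^B\rangle-\langle B\rangle,$$

where $\langle\cdot\rangle$ is the equilibrium average. In case II we take its quadratic approximation $W(B)=|B|^2/2$. Put $H(t)=W(h(t))$.

Call a system *relaxing* if the quadratic form

$$\phi(g)=\mathsf E\,|(1-\Pi)V_{-X}g|^2$$

is positive definite on $\mathcal R$. In case I this means exactly that no nonzero $g\in\mathcal R$ is conserved, so no mixing is assumed. Indeed, a conserved $g$ has $\phi(g)=0$. Conversely, if $\phi(g)=0$, then for a set of $u$ of positive measure $V_{-u}g$ is constant on cells and takes only values of $g$. There are finitely many such functions, so $V_{-u}g$ is the same function on a set $A$ of positive measure. By Steinhaus' theorem $A-A$ contains an interval around zero. Hence $V_sg=g$ for small $s$, and therefore for all $s$.

**Theorem 2.** *In cases I and II every bounded solution satisfies*

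$$(1+c)H(t)\le\mathsf EH(t-X),\qquad t\ge0,\tag{7}$$

*with a constant $c\ge0$. For a relaxing system one can take $c>0$, and $h(t)\to0$ as $t\to\infty$. For any system with $\mu>0$, the following average over the past is nonincreasing for $t\ge0$:*

$$\bar H(t)=\frac1{\mathsf E\ell}\int_0^\infty\Pr(\ell>s)\,H(t-s)\,ds.\tag{8}$$

*Proof.* Put $\alpha=\exp(-\sup_t\|h(t)\|)$ in case I and $\alpha=1$ in case II. In case I the second derivative of $W$ at $B$ in a direction $Z$ is the variance of $Z$ in the state $\rho_B$. In both cases it therefore lies between $\alpha|Z|^2$ and $|Z|^2/\alpha$ whenever $\|B\|\le\sup\|h\|$.

Write $B=B(t)$. Expand $W(V_uh(t-u))=H(t-u)$ about $B$ and average over $u$. The linear term vanishes, and

$$\mathsf EH(t-X)-W(B)\ge\tfrac\alpha2\,\mathsf E|V_Xh(t-X)-B|^2 .$$

In case I, (3) gives $\langle e^{\Psi(B)}\rangle=\langle e^B\rangle$. Consequently

$$W(B)-H(t)=\sum_a\omega(\Omega_a)\big(\ln\langle e^B\rangle_a-\langle B\rangle_a\big)\ge\tfrac\alpha2|B-\Pi B|^2,$$

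by the same Taylor bound within each cell. In case II, $W(B)-H(t)=\frac12|B-\Pi B|^2$. Adding the two estimates,

$$\mathsf EH(t-X)-H(t)\ge\tfrac\alpha2\,\Xi,\qquad \Xi=\mathsf E|V_Xh(t-X)-B|^2+|B-\Pi B|^2 .$$

This proves (7) with $c=0$.

Now let $\phi(g)\ge\phi_0|g|^2$ on $\mathcal R$, with $\phi_0>0$. Since $h(t-X)\in\mathcal R$,

$$\phi(\Pi B)\le\mathsf E|V_{-X}\Pi B-h(t-X)|^2=\mathsf E|\Pi B-V_Xh(t-X)|^2\le2\Xi .$$

Hence $2\alpha H(t)\le2\alpha W(B)\le|B|^2\le(1+2/\phi_0)\Xi$, which gives (7) with $c=\alpha^2/(1+2/\phi_0)$. Iteration as in (5) yields $H(t)\le(\sup H)\,\mathsf E(1+c)^{-N_t}$. This tends to zero because $N_t\to\infty$ almost surely. As $H\ge\alpha|h|^2/2$, we get $h(t)\to0$.

Finally, for $\mu>0$, (5) with $s=0$ gives $H(t)\le\mathsf EH(t-\ell)$. The function $\bar H(t)=\mathsf E\int_{t-\ell}^tH(s)\,ds/\mathsf E\ell$ is Lipschitz, and its derivative is $[H(t)-\mathsf EH(t-\ell)]/\mathsf E\ell\le0$ almost everywhere. ∎

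The Gibbs entropy cannot replace $-H$ in this theorem, even for Zubarev's weight $k(u)=\varepsilon e^{-\varepsilon u}$, $u>0$. Take two uniformly rotating circles. Let $\Omega_1,\Omega_2$ be the halves of the first and $\Omega_3$ the whole of the second, each of measure $1/3$. Take the constant history $(0,-\Lambda,0)$, and fix additive constants by (3).

All iterates in the proof of Theorem 1 vanish on $\Omega_3$ and are nonpositive elsewhere, so the solution has the same properties. On the first circle, therefore,

$$B(t,x)\le-\Lambda\int_t^\infty k(u)1_{\Omega_2}(T_{-u}x)\,du\le-\Lambda c_t,$$

where $c_t>0$ does not depend on $x$ or $\Lambda$. As $\Lambda\to\infty$, the cell probabilities tend to $(\frac12,0,\frac12)$ in the history and to $(0,0,1)$ at any fixed $t\ge0$. The Gibbs entropy of $\rho_q$ falls by $\ln2$ in this limit.

Close to equilibrium the usual order of the arguments is admissible, and the nonlinear problem can be solved for quantum systems too.

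**Theorem 3.** *Consider a quantum system with a finite-dimensional Hilbert space, an invertible equilibrium state $\omega$ and arbitrary relevant variables. Let $\mu>0$ and $\mathsf Ee^{-\nu X}<\infty$ for some $\nu>0$. For all sufficiently small $\delta$, every history with $D(\rho_q\|\omega)\le\delta$ has exactly one continuation that solves the nonlinear equation (2) and obeys the same bound. The average (8), formed with $H=D(\rho_q\|\omega)$, is nonincreasing.*

*Proof.* By the implicit function theorem, $\Psi$ is smooth near zero and $\Psi'(0)=\Pi$. The function $W(B)=D(\rho_B\|\omega)$ is smooth, is invariant under $V_u$, and equals $|B|^2/2+O(|B|^3)$. So it is convex near zero. By Pinsker's inequality the closed sets $\Sigma_\delta=\{W\le\delta\}$ shrink to zero as $\delta\to0$. Hence they are convex for small $\delta$.

The states $\rho_B$ and $\rho_{\Psi(B)}$ give the same average to $\ln\rho_{\Psi(B)}-\ln\omega$. Thus $W(B)=D(\rho_B\|\rho_{\Psi(B)})+W(\Psi(B))\ge W(\Psi(B))$. It follows that $\mathcal F$ preserves the class of functions with values in $\Sigma_\delta\cap\mathcal R$, and that solutions in this class satisfy (7) with $c=0$.

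Since $\mu>0$, we can decrease $\nu$ so that $\mathsf Ee^{-\nu X}<1$. The Lipschitz constant $L_\delta$ of $\Psi$ on $\Sigma_\delta$ is at most $1+o(1)$. For a fixed history, $\mathcal F$ has Lipschitz constant at most $L_\delta\mathsf Ee^{-\nu X}$ in the complete metric $\sup_{t\ge0}e^{-\nu t}|h(t)-h'(t)|$. For small $\delta$ it is a contraction. The monotonicity of (8) follows as before. ∎

We now derive the transport equations. Keep $k$ fixed and consider a family of systems whose relevant variables change at a small rate $\lambda$. This is the regime of a metastable system, whose relaxation time is long compared with both $U$ and $Y$.

In case I, assume that under $\omega$ the label of the occupied cell is a reversible Markov chain with jump rates $\lambda w_{ab}$. The shift on the paths of the chain is such a flow. Put $\theta_+(s)=\Pr(X>s)$, $\theta_-(s)=\Pr(X<-s)$, and

$$G_a(g)=\sum_bw_{ab}\int_0^\infty\Big(e^{\theta_+(s)(g_b-g_a)}+e^{\theta_-(s)(g_b-g_a)}-2\Big)ds.\tag{9}$$

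In case II, let $C_\lambda(u)$ be the matrix of $\Pi V_u$ in an orthonormal basis of $\mathcal R$, that is, the matrix of equilibrium correlation functions. Assume that $(1-C_\lambda(u))/\lambda\to Q(u)$ for each $u$, and that $\|1-C_\lambda(u)\|\le\text{const}\cdot\lambda(1+|u|)$. Put $G(g)=-\mathsf EQ(X)\,g$.

**Theorem 4.** *Let $\mu>0$, and let $h_\lambda$ be the bounded solution with constant history $g_0$. As $\lambda\to0$, $h_\lambda(\tau/\lambda)$ converges, uniformly on bounded intervals of $\tau\ge0$, to the solution of*

$$\mu\frac{dg}{d\tau}=G(g),\qquad g(0)=g_0.\tag{10}$$

*Proof.* We first show that, uniformly for bounded $g,v\in\mathcal R$,

$$\Psi\Big(\int k(u)V_u(g-\lambda uv)\,du\Big)=g+\lambda\,(G(g)-\mu v)+o(\lambda).\tag{11}$$

In case II this follows by dominated convergence.

In case I, condition on the present cell $a$, and let $\bar w$ bound the total jump rates $\sum_bw_{ab}$. The term containing $v$ is uniformly $O(\lambda)$. Its mean absolute deviation from $-\lambda\mu v_a$ is at most $\lambda\|v\|\,\mathsf E[|X|\min(1,\lambda\bar w|X|)]=o(\lambda)$. The term containing $g$ is $g_a+Z_++Z_-$, where $Z_+$ and $Z_-$ are the bounded, independent contributions of the past and the future.

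Going back in time, let the first two jumps occur after times $s_1<s_2$, the first leading to cell $b$. Then

$$|Z_+-\theta_+(s_1)(g_b-g_a)|\le\|g\|\,\theta_+(s_2).$$

The density of $s_2$ is at most $\lambda\bar w\min(1,\lambda\bar ws)$, and $\theta_+$ is integrable. So the right side has mean $o(\lambda)$. The joint density of $(s_1,b)$ is $\lambda w_{ab}\exp(-\lambda s\sum_{b'}w_{ab'})$. Dominated convergence now gives

$$\langle e^{Z_+}\rangle_a=1+\lambda\sum_bw_{ab}\int_0^\infty\big(e^{\theta_+(s)(g_b-g_a)}-1\big)ds+o(\lambda).$$

The same holds for $Z_-$ with $\theta_-$. Multiplying and taking the logarithm proves (11).

The function $G$ is smooth. By (4) and (11), $\|g+\lambda G(g)\|\le\|g\|+o(\lambda)$, so $\|g(\tau)\|$ does not increase along (10). Thus $g(\tau)$ exists for all $\tau\ge0$ and has a bounded Lipschitz derivative. Extend it to $\tau<0$ by $g_0+g'(0)\sin\tau$, and put $\tilde h(t)=g(\lambda t)$.

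By (4), which also holds for functions of linear growth, replacing $\tilde h$ by its tangent at $t$ changes $\mathcal F[\tilde h](t)$ by at most $\text{const}\cdot\mathsf E\min(\lambda|X|,\lambda^2X^2)=o(\lambda)$. Then (10) and (11) give $\|\mathcal F[\tilde h](t)-\tilde h(t)\|\le\eta=o(\lambda)$, uniformly for $t\ge0$. Apply (5) with $s=t$ to $d=\|h_\lambda-\tilde h\|$, which is at most $\text{const}\cdot\lambda|t|$ for $t<0$. We obtain

$$d(t)\le\text{const}\cdot\lambda\,(\mu\mathsf EN_t-t)+\eta\,\mathsf EN_t .$$

Since $\mathsf EN_t$ is locally bounded and equals $t/\mu+o(t)$, this tends to zero uniformly for $t\le T/\lambda$, for any fixed $T$. ∎

For one weakly coupled variable, let $\lambda K(s)$ be the flux autocorrelation function to leading order, with $K$ integrable. Then $Q(u)=\int_0^{|u|}(|u|-s)K(s)\,ds$, and (10) becomes $dg/d\tau=-\kappa g$ with the kinetic coefficient

$$\kappa=\frac1\mu\int_0^\infty K(s)\,\mathsf E\max(|X|-s,0)\,ds.\tag{12}$$

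If the memory of the flux is negligible, $Q(u)=\kappa_0|u|$, where $\kappa_0$ is the Green–Kubo coefficient. In that case $\kappa=\kappa_0\,\mathsf E|X|/\mathsf EX$. Every one-sided weight then reproduces $\kappa_0$, and any weight given to the future increases the coefficient.

Consider now the distributions singled out in [1]: $U$ and $Y$ are independent and exponential, with rates $\varepsilon_0$ and $\varepsilon_f=1/\tau_L$. With $z=\varepsilon_0/\varepsilon_f$,

$$\theta_+(s)=\frac{e^{-\varepsilon_0s}}{1+z},\qquad\theta_-(s)=\frac{z\,e^{-\varepsilon_fs}}{1+z},\qquad\mu=\frac{1-z}{\varepsilon_0}.$$

The threshold is $z=1$. For $z\le1$ the lack of memory of the exponential distribution makes $\ell$ exponential with rate $\varepsilon_0$. So the weight in (8) is Zubarev's weight.

For $z\le1$ the evolution also closes on the retarded exponent $R(t)=\varepsilon_0\int_0^\infty e^{-\varepsilon_0u}V_uh(t-u)\,du$. The moments before $t$ contribute exactly $(1+z)^{-1}e^{-\varepsilon_0s}V_sR(t)$ to $B(t+s)$, $s\ge0$. By the uniqueness argument of Theorem 1, $h(t)$ is therefore a function $\Psi_*(R(t))$ of $R(t)$ alone. Hence, in integrated form,

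$$\partial_tR+iLR=-\varepsilon_0\,[R-\Psi_*(R)].$$

This is Zubarev's equation with $\Psi$ replaced by $\Psi_*$. Unlike the source $-\varepsilon_0[\ln\rho-\ln\rho^{A}]$ of [1], its right side contains no advanced solution.

For $z<1$, formula (12) becomes

$$\kappa=\frac{\hat K(\varepsilon_0)+z^2\hat K(\varepsilon_f)}{1-z^2},\qquad\hat K(\varepsilon)=\int_0^\infty e^{-\varepsilon s}K(s)\,ds.\tag{13}$$

It reduces to Zubarev's coefficient $\hat K(\varepsilon_0)$ as $z\to0$, and has a pole at $z=1$. Up to a term independent of $a$, the nonlinear equation (9)–(10) becomes

$$\frac{dg_a}{d\tau}=\frac1{1-z}\sum_bw_{ab}\Big[I\Big(\frac{g_b-g_a}{1+z}\Big)+z\,I\Big(\frac{z(g_b-g_a)}{1+z}\Big)\Big],\qquad I(x)=\int_0^x\frac{e^y-1}{y}\,dy.$$

The master equation of the chain itself has $e^{g_b-g_a}-1$ in place of the bracket and no prefactor. So at a finite lifetime even $z=0$ reproduces it, in general, only to first order in the amplitude.

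It remains to consider young systems, $\mu<0$. If a conserved quantity is among the relevant variables, Theorem 1(c) shows that the history does not determine the evolution. For relaxing systems the difficulty is different.

**Theorem 5.** *In cases I and II, let $\mu<0$ and let the system be relaxing. Then the bounded solution is unique, and a history with $\|h\|\le M$ gives $\|h(t)\|\le M\psi(t)$, however slow the true dynamics is. For exponential distributions with $z>1$,*

$$\|h(t)\|\le\frac Mz\,e^{-(\varepsilon_0-\varepsilon_f)t},\qquad t\ge0.\tag{14}$$

*Proof.* For two bounded solutions with the same history, $d=\|h-h'\|$ vanishes for $t<0$. By Theorem 2 it tends to zero at $+\infty$. Almost surely, either $N_t<\infty$ or $t-S_n\to+\infty$. Letting $n\to\infty$ in (5) with $s=t$ gives $d=0$, and Theorem 1(a) gives the bound.

In the exponential case $e^{(\varepsilon_0-\varepsilon_f)S_n}$ is a martingale. It is bounded before $N_t$ and tends to zero if $N_t=\infty$. The overshoot $S_{N_t}-t$ is exponential with rate $\varepsilon_0$. Stopping at $N_t$ gives $1=z\,e^{(\varepsilon_0-\varepsilon_f)t}\psi(t)$, which is (14). ∎

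The bound (14) is sharp. Take one variable in case II with correlation function $e^{-\gamma|u|}$, $\gamma>0$, and constant history $g_0$. Substitution in (2) shows that for every $z$

$$h(t)=g_0\Big(1-\frac r{\varepsilon_0+\gamma}\Big)e^{-rt},\qquad r^2+(\varepsilon_f-\varepsilon_0)r=\gamma^2+\gamma\,\frac{\varepsilon_0^2+\varepsilon_f^2}{\varepsilon_0+\varepsilon_f},\quad r>0.$$

As the true rate $\gamma$ tends to zero, there are three regimes.

- For $z<1$, $r\sim\gamma(1+z^2)/(1-z^2)$, as in (13).
- For $z=1$, $r\sim\sqrt{\gamma\varepsilon_0}$.
- For $z>1$, $r\to\varepsilon_0-\varepsilon_f$, and (14) is attained in the limit.

The same threshold appears if one does not impose (2) and simply averages the flux with (1). In case II let $h=gP$ be constant in time, with $|P|=1$ and $|LP|<\infty$. Write the autocorrelation function of $P$ as $C(u)=\int\cos\xi u\,d\sigma(\xi)$, with $\sigma\ge0$. Since $\mathsf Ee^{i\xi X}=(1-i\xi/\varepsilon_0)^{-1}(1+i\xi/\varepsilon_f)^{-1}$, the mean flux is

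$$\operatorname{Tr}\rho\dot P=g\,\mathsf EC'(X)=-\mu g\int\frac{\xi^2\,d\sigma(\xi)}{(1+\xi^2/\varepsilon_0^2)(1+\xi^2/\varepsilon_f^2)}.$$

For $z>1$ it points away from equilibrium in every system in which $P$ is not conserved.

The large corrections anticipated in [1] for nucleation and drop formation, where $z\gg1$, thus lie outside the range in which (1) can describe a metastable state. In that range the NSO either leaves the evolution undetermined or destroys the state on the time scale $1/(\varepsilon_0-\varepsilon_f)$, whatever the height of the barrier. For $z<1$ it defines a causal, irreversible evolution, with the corrections given by (10) and (13). These conclusions concern finite lifetimes and take $\tau_L$ as a given parameter. They do not address the limit of infinite lifetime, or quantum systems far from equilibrium.

---

[1] V. V. Ryazanov, The nonequilibrium statistical operator with finite duration of the present time moment, arXiv:0711.0124.

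[2] D. N. Zubarev, *Nonequilibrium Statistical Thermodynamics* (Consultants Bureau, New York, 1974).

[3] I. Prigogine, *From Being to Becoming* (Freeman, San Francisco, 1980).

[4] V. V. Ryazanov, Fortschr. Phys. **49**, 885 (2001).

[5] G. Röpke, Non-equilibrium statistical operator, arXiv:1905.02012.

[6] R. Der and G. Röpke, Phys. Lett. A **95**, 347 (1983).

[7] V. V. Ryazanov, arXiv:0803.4111; arXiv:0902.1454.

[8] M. Carosi, B. Garbrecht, S. Pla, N. Wagner and E. Wang, On the relaxation dynamics of non-equilibrium quantum systems, arXiv:2609.17447.

[9] V. V. Ryazanov, Thermodynamics with thermodynamic variable first-passage time. I, arXiv:2607.24078.

[10] A. N. Gorban, Basic types of coarse-graining, arXiv:cond-mat/0602024.

[11] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952); F. Spitzer, Duke Math. J. **24**, 327 (1957).

[12] M. G. Crandall and L. Tartar, Proc. Amer. Math. Soc. **78**, 385 (1980); for the related projective metric, G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

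[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Ch. XII; A. Gut, *Stopped Random Walks*, 2nd ed. (Springer, New York, 2009), Ch. 3.
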